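\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ii}[1]{\operatorname{\mathbf{I}}\{#1\}}

\begin{document}

\begin{abstract}
Pinelis showed that any zero-mean random variable, conditioned on its distance to an explicitly constructed reciprocal point, has a zero-mean distribution on at most two points. A short self-contained proof is given, in which the theorem is read off from one change-of-variables formula. Nothing is assumed about atoms, support, or higher moments. The comparison inequalities for self-normalized sums without symmetry are then deduced.
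\end{abstract}

\title[Two-point disintegration]{Two-point zero-mean disintegration by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

For independent symmetric random variables (r.v.'s) $X_1,\dots,X_n$, Efron \cite{efron} studied Student's statistic through the ratio
\begin{equation*}
S:=\frac{X_1+\dots+X_n}{\sqrt{X_1^2+\dots+X_n^2}}.
\end{equation*}
Conditioning on $|X_1|,\dots,|X_n|$ freezes the denominator and leaves each $X_i$ with at most two values, so that $S$ becomes a weighted sum of random signs. Building on the work of Eaton \cite{eaton}, Pinelis \cite{pin94} obtained in this way the bound $\P(S\ge x)\le\frac{2e^3}9\,\P(Z\ge x)$, where $Z$ is standard normal.

Pinelis (2006) \cite{stud} found a substitute for this conditioning that works for every zero-mean r.v.\ $X$. He paired $X$ with a reciprocal point $R$ on the other side of the origin, using randomization at the atoms. His main result \cite[Theorem~2.1]{stud} says that the width $W=|X-R|$ determines the set $\{X,R\}$ and that, given $W$, the r.v.\ $X$ has the zero-mean distribution on this set. At the level of distributions, mixtures of nested two-point zero-mean laws go back to Skorokhod's embedding; see \cite[Section~3.1]{obloj}.

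The proof in \cite{stud} uses twelve lemmata. It describes the exceptional points of the construction, proves $\E X\ii{W\le v}=0$ case by case, and then approximates by fine partitions. Pinelis (2009) \cite[Theorem~2.2]{pin09} gave a much shorter proof of the disintegration, formulated for the pair $(X,R)$. This is the closest earlier work, and the simplest earlier proof of which we are aware. Its groundwork concerns the randomized truncated first moment $T$ through which $X$ and $R$ are matched. The size-biased distribution function of $T$ is computed, nonzero atoms of $T$ and infinite values of $R$ are excluded, and an analysis of the points where inversion fails shows that $X$ is recovered almost surely (a.s.) from its sign and $T$ \cite[Propositions~3.3, 3.4, 3.6, 3.8, 3.9]{pin09}.

Here we go in the opposite direction. We start from a level $h$ and pass to the two points $x_-(h)<0<x_+(h)$ at which the truncated first moment reaches $h$. The ordinary quantile substitution, together with a linear substitution at each atom, then gives the whole joint distribution of $(X,T)$. Off the event $\{X=0\}$, it puts
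\begin{equation}\label{eq:idea}
\text{mass }\ \frac{\dd h}{x_+(h)}\ \text{ at }\ (x_+(h),h)
\quad\text{and}\quad
\text{mass }\ \frac{\dd h}{|x_-(h)|}\ \text{ at }\ (x_-(h),h).
\end{equation}
So there are two points at each level. Their masses are inversely proportional to their distances from the origin, which is the zero-mean condition. None of the preparatory steps listed above has to be carried out: the exceptional set is never described, the distribution function of $T$ is never computed, and nothing is approximated.

The construction and the theorems are due to Pinelis; what is offered here is the shorter derivation. Nor is the content of \eqref{eq:idea} new. It is the distributional transform (see R\"uschendorf \cite{rusch}) for the two size-biased halves of $X$, and it amounts to Propositions~3.3 and~3.9 of \cite{pin09} taken together. Related mixture formulas are discussed in \cite[Subsection~3.2]{pin09}, and matching first moments in quantile coordinates also underlies the martingale couplings of Jourdain and Margheriti \cite{jm}. None of these results is used below.

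\section{Results}\label{sec:results}

We first recall the construction of \cite{stud}. Fix a real-valued r.v.\ $X$ with $\E X=0$, and put
\begin{equation*}
G(x):=
\begin{cases}
\E X\ii{0<X\le x} & \text{if } x\in[0,\infty],\\
\E |X|\ii{x\le X<0} & \text{if } x\in[-\infty,0].
\end{cases}
\end{equation*}
As $x$ moves away from $0$ in either direction, $G(x)$ grows from $0$ to the same limit $m:=\frac12\E|X|$. Its generalized inverses are
\begin{equation*}
x_+(h):=\inf\{x\in[0,\infty]\colon G(x)\ge h\},\quad
x_-(h):=\sup\{x\in[-\infty,0]\colon G(x)\ge h\}
\end{equation*}
for $h\in[0,m]$. The functions $x_+$ and $-x_-$ are nondecreasing and vanish at $0$. They are positive and finite on $(0,m)$, because $G(x)\to0$ as $x\to0$ and $G(x)\to m$ as $|x|\to\infty$.

For $x\in\R$ and $u\in[0,1]$, set
\begin{equation*}
H(x,u):=G(x)-(1-u)\,|x|\,\P(X=x),\quad
\rr(x,u):=
\begin{cases}
x_-(H(x,u)) & \text{if } x\ge0,\\
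x_+(H(x,u)) & \text{if } x\le0.
\end{cases}
\end{equation*}
Thus $H(x,\cdot)$ runs linearly through the jump of $G$ at $x$, and $\rr$ is the \emph{reciprocating function}. With $U$ uniform on $[0,1]$ and independent of $X$, define
\begin{equation*}
T:=H(X,U),\quad R:=\rr(X,U),\quad W:=|X-R|,\quad Y:=|XR|.
\end{equation*}
In \cite{stud}, $U$ is replaced by $1$ when the value of $X$ is not an atom. This gives the same r.v.'s, since $H(x,u)$ does not depend on $u$ at such points $x$.

\begin{theorem}[Pinelis {\cite[Theorem~2.1]{stud}}]\label{th:W}\
\begin{description}
\item[(i)] There are $1$-Lipschitz functions $c\colon[0,\infty)\to(-\infty,0]$ and $d\colon[0,\infty)\to[0,\infty)$, with $-c$ and $d$ nondecreasing and $d(v)-c(v)=v$ for all $v$, and an event $\Omega_0$ of probability $1$ on which $W<\infty$ and
$$\{X,R\}=\{c(W),d(W)\}.$$
\item[(ii)] Let $D_v$ have the zero-mean distribution on $\{c(v),d(v)\}$; that is, $D_0=0$ and, for $v>0$,
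$$\P\big(D_v=d(v)\big)=\frac{|c(v)|}{|c(v)|+d(v)},\quad
\P\big(D_v=c(v)\big)=\frac{d(v)}{|c(v)|+d(v)}.$$
Then, for every Borel function $F\colon\R^2\to[0,\infty)$,
\begin{equation}\label{eq:F}
\E F(X,W)=\int_{[0,\infty)}\P(W\in\dd v)\,\E F(D_v,v).
\end{equation}
\end{description}
\end{theorem}

The formulation in \cite{stud} is obtained by restricting $c$ and $d$ to $V_0:=W(\Omega_0)$. Its identity for $\E f(X)\ii{W\in B}$ is the case $F(x,v)=f(x)\ii{v\in B}$ of \eqref{eq:F}.

\begin{remark*}
On $\Omega_0$ one has $R=c(W)+d(W)-X$. Taking $F(x,v)=g\big(x,c(v)+d(v)-x\big)$ with a Borel $g\ge0$ therefore also gives the disintegration of the pair $(X,R)$ in \cite[Theorem~2.2]{pin09}.
\end{remark*}

One may condition on the product $Y$ in place of the width $W$.

\begin{theorem}[cf.\ {\cite[Theorem~2.2]{stud}}]\label{th:Y}
There are nondecreasing functions $-\tilde c,\tilde d\colon[0,\infty)\to[0,\infty)$, continuous on $(0,\infty)$, such that $\{X,R\}=\{\tilde c(Y),\tilde d(Y)\}$ and $-\tilde c(Y)\tilde d(Y)=Y$ on $\Omega_0$. If $\tilde D_y$ has the zero-mean distribution on $\{\tilde c(y),\tilde d(y)\}$, then, for every Borel $F\colon\R^2\to[0,\infty)$,
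$$\E F(X,Y)=\int_{[0,\infty)}\P(Y\in\dd y)\,\E F(\tilde D_y,y).$$
\end{theorem}

In \cite{stud}, this companion theorem also asserts continuity at $y=0$. The next example shows that this point has to be left out.

\begin{example}
Let $X$ equal $0$ or $1$ with probability $\frac14$ each, and have density $\frac12$ on $(-1,0)$. Then $m=\frac14$, and $x_+(h)=1$, $x_-(h)=-2\sqrt h$ for $h\in(0,m]$. On $\{-1<X<0\}$ one has $R=1$ and $Y=|X|$, while on $\{X=0\}$ one has $R=Y=0$. Whichever event of probability $1$ is taken as $\Omega_0$, this forces $\tilde d(0)=0$ and $\tilde d(y)=1$ for arbitrarily small $y>0$. Theorem~\ref{th:W} is not affected, since here $W\ge1$ whenever $X\ne0$.
\end{example}

We turn to self-normalized sums. Let $X_1,\dots,X_n,U_1,\dots,U_n$ be independent, with each $X_i$ zero-mean and each $U_i$ uniform on $[0,1]$. Construct $W_i$ and $Y_i$ from $(X_i,U_i)$ as above. For $\la>0$, and with $\frac00:=0$, put
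$$S_W:=\frac{X_1+\dots+X_n}{\frac12\sqrt{W_1^2+\dots+W_n^2}},\quad
S_{Y,\la}:=\frac{X_1+\dots+X_n}{(Y_1^\la+\dots+Y_n^\la)^{1/(2\la)}}.$$

\begin{theorem}[Pinelis {\cite[Theorems~2.3 and 2.5]{stud}}]\label{th:S}
For every Borel function $f\colon\R\to[0,\infty)$,
$$\E f(S_W)\le\max\big(f(0),\,\sup\E f(Z_1+\dots+Z_n)\big).$$
Here the supremum is over independent zero-mean r.v.'s $Z_i$ with values in sets $\{a_i,b_i\}$ such that $a_i<0<b_i$ or $a_i=b_i=0$, and $\sum_i(b_i-a_i)^2=4$. The same bound holds for $S_{Y,\la}$, with the last condition replaced by $\sum_i|a_ib_i|^\la=1$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Two lemmata are needed. They are stated in Subsection~\ref{subsec:lemmata}, applied in Subsection~\ref{subsec:theorems}, and proved in Subsection~\ref{subsec:lemproofs}.

\subsection{Statements of lemmata}\label{subsec:lemmata}

The first lemma is the precise form of \eqref{eq:idea}.

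\begin{lemma}\label{lem:law}
For every Borel function $\Phi\colon\R\times[0,m]\to[0,\infty)$,
\begin{equation}\label{eq:law}
\E\Phi(X,T)=\Phi(0,0)\,\P(X=0)
+\int_0^m\left(\frac{\Phi(x_+(h),h)}{x_+(h)}+\frac{\Phi(x_-(h),h)}{|x_-(h)|}\right)\dd h.
\end{equation}
\end{lemma}

The second says that nested intervals can be indexed by their lengths. Put $J:=\{0\}\cup(0,m)$ and $w(h):=x_+(h)-x_-(h)$ for $h\in J$.

\begin{lemma}\label{lem:cd}
There are nondecreasing $1$-Lipschitz functions $-c,d\colon[0,\infty)\to[0,\infty)$ such that $d(v)-c(v)=v$ for all $v\ge0$ and
$$c(w(h))=x_-(h),\quad d(w(h))=x_+(h)\quad\text{for all } h\in J.$$
\end{lemma}

\subsection{Proofs of the theorems}\label{subsec:theorems}

\begin{proof}[Proof of Theorem~\ref{th:W}]
{\bf (i)} Take $c$ and $d$ from Lemma~\ref{lem:cd}, and let
$$\Omega_0:=\big\{T\in J,\ X\in\{x_-(T),x_+(T)\}\big\}.$$
If $\Phi(x,h)$ is the indicator that $h\notin J$ or $x\notin\{x_-(h),x_+(h)\}$, then the right-hand side of \eqref{eq:law} vanishes. Hence $\P(\Omega_0)=1$. On $\Omega_0$, the definition of $\rr$ gives $\{X,R\}=\{x_-(T),x_+(T)\}$. So $W=w(T)<\infty$ and $\{X,R\}=\{c(W),d(W)\}$ there.

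{\bf (ii)} The function $\bar F(v):=\E F(D_v,v)$ is Borel, and $\bar F(0)=F(0,0)$. For $h\in(0,m)$, the r.v.\ $D_{w(h)}$ takes the values $x_\pm(h)$ with probabilities proportional to $1/|x_\pm(h)|$, so that
$$\frac{F(x_+(h),w(h))}{x_+(h)}+\frac{F(x_-(h),w(h))}{|x_-(h)|}
=\frac{\bar F(w(h))}{x_+(h)}+\frac{\bar F(w(h))}{|x_-(h)|}.$$
Thus the right-hand side of \eqref{eq:law} is the same for $\Phi(x,h)=F(x,w(h))$ as for $\Phi(x,h)=\bar F(w(h))$, both taken to be $0$ for $h\notin J$. Since $W=w(T)$ on $\Omega_0$, we get $\E F(X,W)=\E\bar F(W)$, which is \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Y}]
If $m=0$, then $X=R=Y=0$ on $\Omega_0$, and $\tilde c=\tilde d=0$ will do. Let $m>0$. The function $\tau:=|c|\,d$ is continuous, vanishes at $0$, and is positive at $w(h)$ for $h\in(0,m)$. Its two factors are nondecreasing and add up to $v$. Hence $\tau$ is strictly increasing on the half-line $\{\tau>0\}$ and maps it homeomorphically onto $(0,\infty)$. Let $\sigma$ be the inverse map, extended by $\sigma(0):=0$.

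On $\Omega_0$ one has $Y=\tau(W)$, and $Y=0$ only if $T=0$, in which case $W=0$. So $W=\sigma(Y)$ on $\Omega_0$. It remains to put $\tilde c:=c\circ\sigma$ and $\tilde d:=d\circ\sigma$, and to apply \eqref{eq:F} to the function $(x,v)\mapsto F(x,\tau(v))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:S}]
Let $c_i$, $d_i$, $D^{(i)}_v$ be given by Theorem~\ref{th:W} for $X_i$. By the proof of that theorem, a.s.\ $c_i(W_i)$ and $d_i(W_i)$ are both zero or both nonzero, and $Y_i=|c_i(W_i)d_i(W_i)|$. The pairs $(X_i,W_i)$ are independent, so by \eqref{eq:F} and Tonelli's theorem their joint distribution is
$$\prod_{i=1}^n\P(W_i\in\dd v_i)\ \prod_{i=1}^n\P\big(D^{(i)}_{v_i}\in\dd x_i\big).$$
Thus, given $W_i=v_i$ for all $i$, the $X_i$'s are independent and zero-mean with values in $\{c_i(v_i),d_i(v_i)\}$, and the denominator of the statistic under consideration is a constant $s$. If $s=0$, the statistic is $0$. Otherwise it is the sum of the r.v.'s $Z_i:=X_i/s$, whose values $a_i:=c_i(v_i)/s$ and $b_i:=d_i(v_i)/s$ satisfy the stated normalization. The bound therefore holds conditionally, and we integrate over $(v_1,\dots,v_n)$.
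\end{proof}

\subsection{Proofs of the lemmata}\label{subsec:lemproofs}

\begin{proof}[Proof of Lemma~\ref{lem:law}]
On $\{X=0\}$ one has $T=0$. Replacing $X$ by $-X$ leaves $T$ unchanged and turns $x_+$ into $-x_-$. So it is enough to show that
\begin{equation}\label{eq:half}
\E\Phi(X,T)\ii{X>0}=\int_0^m\frac{\Phi(x_+(h),h)}{x_+(h)}\,\dd h.
\end{equation}
Since $G$ is nondecreasing and right-continuous on $[0,\infty)$,
$$x_+(h)\le x\iff h\le G(x)\qquad(0<h<m,\ x\ge0).$$
Hence $x_+$ carries Lebesgue measure on $(0,m)$ to the measure on $(0,\infty)$ with distribution function $G$, namely $x\,\P(X\in\dd x)$. This proves \eqref{eq:half} when $\Phi(x,h)$ does not depend on $h$. The same equivalence shows that, for $x>0$,
\begin{equation}\label{eq:fibre}
\big(G(x-),G(x)\big)\subseteq\{h\in(0,m)\colon x_+(h)=x\}\subseteq\big[G(x-),G(x)\big].
\end{equation}

Let $A$ be the countable set of positive atoms of $X$. By countable additivity, it suffices to check \eqref{eq:half} for the functions $\Phi(x,h)\ii{x\notin A}$ and $\Phi(x,h)\ii{x=a}$, $a\in A$.

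If $X>0$ and $X\notin A$, then $T=G(X)$. If $x_+(h)\notin A$, then $h=G(x_+(h))$ by \eqref{eq:fibre}. So, on both sides of \eqref{eq:half}, the function $\Phi(x,h)\ii{x\notin A}$ may be replaced by $\Phi(x,G(x))\ii{x\notin A}$, which does not depend on $h$.

Given $X=a\in A$, the r.v.\ $T$ is uniform on the interval $(G(a-),G(a))$, whose length is $a\,\P(X=a)$. So, for $\Phi(x,h)\ii{x=a}$, the left-hand side of \eqref{eq:half} equals $\frac1a\int_{G(a-)}^{G(a)}\Phi(a,h)\,\dd h$. By \eqref{eq:fibre}, so does the right-hand side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cd}]
In the manner of McShane's extension formula \cite{mcshane}, put
$$d(v):=\sup_{k\in J}\,\min\big(x_+(k),\,v+x_-(k)\big),\qquad c(v):=d(v)-v.$$
Each minimum is at most $v$, and the one with $k=0$ is $0$; hence $0\le d(v)\le v$. Each minimum is nondecreasing and $1$-Lipschitz in $v$. Therefore so is $d(v)$, and then so is $-c(v)=v-d(v)$.

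Now let $v=w(h)$ with $h\in J$. If $k\le h$, then $x_+(k)\le x_+(h)$. If $k\ge h$, then $v+x_-(k)\le v+x_-(h)=x_+(h)$. Thus every minimum is at most $x_+(h)$, with equality for $k=h$. So $d(v)=x_+(h)$ and $c(v)=x_-(h)$.
\end{proof}

\end{document}
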